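\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wz}{\langle\zeta\rangle}

\title[The Lempert function near non-semipositive points]
{Two-sided estimates for the Lempert function near non-semipositive
boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the order of the Lempert function of a bounded domain in $\C^n$ for
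all pairs of points near a $C^{3,1}$ boundary point whose Levi form has at
least two negative eigenvalues, or one if $n=2$. In the nondegenerate case
it is
\[
 |z-w|+\Bigl(2\re\sqrt{\psi(z,w)}-\sqrt{r(z)}-\sqrt{r(w)}\Bigr)_+^{1/2},
\]
where $\psi$ is a polarization of the defining function $r$. For this
formula the conditions on the signature and on the H\"older class are
optimal. At every non-semipositive point of class $C^2$ we find the order
outside a thin transition region. This contains the two-step, Green and
one-disc upper estimates of Edigarian and Nikolov.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $D\subset\C^n$, $n\ge2$, be a domain. We work with the bounded form of
the Lempert function and with its two-step version,
\begin{align*}
 l_D^*(z,w)&:=\inf\{|\alpha|:\exists f\in\OO(\D,D),\ f(0)=z,\ f(\alpha)=w\},\\
 (l_D^*)^{(2)}(z,w)&:=\inf_{\xi\in D}\bigl(l_D^*(z,\xi)+l_D^*(\xi,w)\bigr).
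\end{align*}
The Kobayashi distance and the Kobayashi--Royden metric are denoted by $k_D$
and $\kappa_D$, and $g_D(z,\cdot)$ is the exponential of the pluricomplex
Green function with pole $z$. Thus $\log g_D(z,\cdot)$ is plurisubharmonic
and $g_D\le l_D^*$; see \cite{JP}.

Suppose that $\partial D$ is of class $C^2$ near $p$. Fix a local defining
function $r$, as smooth as the boundary and \emph{positive} in $D$. The Levi
form of $\partial D$ is that of $-r$ on the complex tangent space, and $p$ is
\emph{non-semipositive} if this form has a negative eigenvalue at $p$. Let
$\delta_D$ be the boundary distance, $\pi(z)$ the boundary point nearest to
$z$, $n_q$ the inner unit normal at $q$, and
$X_z:=\langle X,n_{\pi(z)}\rangle$. For distinct $z,w\in D$ near $p$ put
\[
 H_D:=\frac{|(z-w)_z|}{\sqrt{|(z-w)_z|}+\sqrt{\delta_D(z)}}+|z-w|,
 \qquad
 \Lambda_D:=\frac{H_D^2}{H_D+\sqrt{\delta_D(z)}}.
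\]
The constants in $\lesssim$ and $\asymp$ do not depend on $z,w$.

Near a non-semipositive point of a bounded domain, Nikolov and Thomas
\cite{NT2} proved that $k_D\asymp H_D$. Edigarian and Nikolov
\cite[Theorems~1, 3 and~4]{EN} showed that two discs already attain this
order:
\begin{equation}\label{eq:EN}
 (l_D^*)^{(2)}\lesssim H_D,\qquad g_D\lesssim H_D,\qquad
 l_D^*\lesssim\sqrt{H_D}.
\end{equation}
The order of $l_D^*$ itself was found for two points on one real normal
\cite{NT1}, \cite[Proposition~5]{EN}. For general pairs these results place
it between $H_D$ and $\sqrt{H_D}$. Our purpose is to determine it. All three
estimates in \eqref{eq:EN} will follow from the resulting description of
single discs.

For a polynomial $S$ in $\xi,\bar\xi$, let $S[\xi,\eta]$ be its
\emph{polarization}, obtained by replacing $\bar\xi$ with $\bar\eta$. Let
$T_j$ be the Taylor polynomial of $r$ of degree $j\in\{2,3\}$ at the midpoint
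$m=(z+w)/2$. Set $\psi_j:=T_j[w,z]$ and
\[
 \Psi_j(z,w):=2\re\sqrt{\psi_j}-\sqrt{r(z)}-\sqrt{r(w)},
\]
where square roots have nonnegative real part. Formally, $\Psi_j$ is Calabi's
diastasis \cite{Cal} of the potential $-\sqrt r$. We shall see that
$|\Psi_2|\lesssim\Lambda_D$. The first theorem assumes only $C^2$ smoothness.

\begin{theorem}\label{thm:C2}
Let $p$ be a non-semipositive boundary point of a bounded domain $D$, and
let $\varepsilon>0$. For $z,w$ close to $p$:

\emph{(i)} $l_D^*\lesssim\sqrt{\Lambda_D}$;

\emph{(ii)} $l_D^*\asymp|z-w|$ if $\Psi_2\le-\varepsilon\Lambda_D$;

\emph{(iii)} $l_D^*\asymp\sqrt{\Lambda_D}$ if $\Psi_2\ge\varepsilon\Lambda_D$.

\noindent
In \emph{(ii)} and \emph{(iii)} the constants and the neighborhood depend on
$\varepsilon$. The upper estimates hold for unbounded $D$ as well.
\end{theorem}

Since $\Lambda_D\le H_D$, part (i) sharpens the last estimate in
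\eqref{eq:EN}. Part (iii) applies whenever $|z-w|/H_D$ is small
(Lemma~\ref{lem:scale}), in particular along a real normal. Part (ii) gives a
stronger form of the first two estimates in \eqref{eq:EN}: one of the two
discs can be chosen independently of $z$, and the intermediate point can be
anywhere on a circle.

\begin{corollary}\label{cor:two-step}
Let $p$ be a non-semipositive boundary point of a domain $D$. There are
$M,t>0$ and maps $\varphi_w\in\OO(t\D,D)$ with $\varphi_w(0)=w$ such that,
for $z,w$ close to $p$,
\[
 l_D^*(z,\varphi_w(\zeta))\lesssim|\zeta|
 \qquad\text{whenever }MH_D(z,w)\le|\zeta|<t.
\]
In particular, $(l_D^*)^{(2)}\lesssim H_D$ and $g_D\lesssim H_D$.
\end{corollary}

With more smoothness, one formula also covers the transition between (ii)
and (iii). Write $x_+:=\max\{x,0\}$.

\begin{theorem}\label{thm:exact}
Let $p$ be a non-semipositive $C^{3,1}$ boundary point of a bounded domain
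$D\subset\C^n$, with nondegenerate Levi form. Then
\begin{equation}\label{eq:exact}
 l_D^*(z,w)\asymp|z-w|+\sqrt{\Psi_3(z,w)_+}
\end{equation}
holds for all $z,w$ close to $p$ if and only if $n=2$ or the Levi form at
$p$ has at least two negative eigenvalues.
\end{theorem}

This includes every strongly pseudoconcave $C^{3,1}$ point. For instance,
near an inner boundary point of the shell $\{1<|z|<2\}$,
\[
 (l_D^*)^2\asymp|z-w|^2+
 \Bigl(2\re\sqrt{\langle w,z\rangle-1}-\sqrt{|z|^2-1}-\sqrt{|w|^2-1}\Bigr)_+.
\]

A degenerate Levi form requires one more term. With all derivatives taken
at $m$, put
\begin{gather*}
 A(X)=\sum r_{z_j}X_j,\qquad Q(X,Y)=\tfrac12\sum r_{z_jz_k}X_jY_k,\\
 L(X,Y)=\sum r_{z_j\bar z_k}X_j\overline{Y_k},\qquad
 J(X)=\tfrac12\sum r_{z_jz_k\bar z_l}X_jX_k\overline{X_l}.
\end{gather*}
Write $Q(X)=Q(X,X)$, $L(X)=L(X,X)$ and
$\nu=\overline{\partial r}/|\partial r|^2$, so that $A(\nu)=1$. A subscript,
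as in $L_p$ or $\nu_p$, indicates another base point. Define
\begin{gather*}
 \lambda_0(X)=\max\{|L(Y,X)|:Y\in\ker A,\ |Y|\le1\},\\
 \lambda(X)=|A(X)|+|L(X)|^{1/2}+\lambda_0(X),\qquad
 \gamma(X)=J(X)-Q(X)L(\nu,X).
\end{gather*}
For $X=w-z$ and $\sigma=\sqrt{r(z)}+\sqrt{r(w)}$, let $\Gamma=\Gamma(z,w)$
be the nonnegative solution of
\[
 \lambda(X)\Gamma^2+\sqrt\sigma\,\Gamma^3+\Gamma^4=|\gamma(X)|.
\]
Note that $\Gamma\lesssim|X|$ if $\lambda(X)\gtrsim|X|$. Finally, let
$\NN_p=\{X\in\ker A_p:L_p(X)=0\}$ be the null cone of the Levi form.

\begin{theorem}\label{thm:general}
Let $p$ be a $C^{3,1}$ boundary point of a bounded domain $D$, and put
$\EE_D:=|z-w|+\sqrt{(\Psi_3)_+}+\Gamma$. For $z,w$ close to $p$:

\emph{(i)} $l_D^*\gtrsim\EE_D$;

\emph{(ii)} $l_D^*\asymp\EE_D$ if the Levi form at $p$ has at least two
negative eigenvalues;

\emph{(iii)} $l_D^*\asymp\EE_D$ if $p$ is non-semipositive and $w-z$ lies in
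a fixed closed cone which meets $\NN_p$ only at $0$.
\end{theorem}

The infinitesimal form of \eqref{eq:exact} involves the Levi form of
$-\sqrt r$.

\begin{corollary}\label{cor:metric}
Let $D,p$ be as in Theorem~\ref{thm:exact}, with $n=2$ or at least two
negative eigenvalues. For $z$ close to $p$ and all $X\in\C^n$,
\[
 \kappa_D(z;X)^2\asymp|X|^2+
 \frac{\bigl(|A_z(X)|^2-2r(z)L_z(X)\bigr)_+}{r(z)^{3/2}}.
\]
\end{corollary}

For $\Omega=\{z\in\D^2:\re z_1<|z_2|^2\}$ and small $d>0$ this reads
\[
 \kappa_\Omega((-d,0);X)\asymp
 |X|+d^{-3/4}\bigl(|X_1|^2-8d|X_2|^2\bigr)_+^{1/2}.
\]
The exponent $3/4$ goes back to Krantz \cite{Kr}; see also \cite{Fu}. Dieu,
Nikolov and Thomas \cite[Proposition~3 and Lemma~7]{DNT} discovered the
threshold $|X_1|^2=8d|X_2|^2$ and found the order below it and well above it.
The behaviour in the intermediate range is stated to be unknown in
\cite[Remarks~3(b)]{NT3}, for a family of models containing $\Omega$.
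Corollary~\ref{cor:metric} settles the case of $\Omega$.

Two situations are not determined by these results: the range
$|\Psi_2|=o(\Lambda_D)$ below $C^{3,1}$ smoothness, and directions tending to
$\NN_p$ when $n\ge3$ and there is only one negative eigenvalue. In the first,
formula \eqref{eq:exact} can fail. In the second, no formula in terms of the
derivatives of $r$ along the segment $[z,w]$ exists.

\begin{proposition}\label{prop:examples}
\emph{(i)} For every $\theta\in(0,1)$, \eqref{eq:exact} fails at some
non-semipositive $C^{3,\theta}$ boundary point of a bounded domain in $\C^2$.

\emph{(ii)} There are bounded domains $D_0,D_1\subset\C^3$ with a common
non-semipositive point $0$, whose $C^\infty$ local defining functions agree
to infinite order along $\R^3$, such that
$l_{D_1}^*(z,w)/l_{D_0}^*(z,w)\to\infty$ for some $z,w\in\R^3$ tending to $0$.

\emph{(iii)} The term $\Gamma$ cannot be omitted from
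Theorem~\ref{thm:general}\emph{(ii)}.
\end{proposition}

\medskip
\noindent\textbf{Outline of the proofs.}
Section~\ref{sec:examples} gives the examples. Section~\ref{sec:prelim}
constructs nonnegative polynomials with prescribed polarization at two points
and shows how to push an approximate disc into $D$. Bending a disc by a
quadratic which vanishes at both marked points is an idea from
\cite{NT1,EN}, and the correction of the normal first jets is adapted from
the proof of \cite[Theorem~4]{EN}.

The lower estimates in Section~\ref{sec:lower} rest on Hilbert's theorem
\cite{Hil}: \emph{a nonnegative real polynomial of degree at most four on
$\R^2$ is a sum of three squares of real polynomials of degree at most two}.
It serves as a polynomial substitute for the Fefferman--Phong decomposition
\cite{FP} of nonnegative $C^{3,1}$ functions.

Section~\ref{sec:C2} treats $C^2$ boundaries. In Section~\ref{sec:upper} we
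realize the polynomials of Section~\ref{sec:prelim}, up to a positive quartic
term, as restrictions of $r$ to analytic discs. Section~\ref{sec:exact} proves
the necessity of the signature condition and passes to the metric.

\section{Proof of Proposition~\ref{prop:examples}}\label{sec:examples}

We first normalize the competing discs. Let $D$ be bounded, $U$ a ball
centered at $p$, and $X=w-z$. Suppose that $z,w$ are close to $p$ and
$l_D^*(z,w)$ is small. Take a nearly extremal disc, place its marked points
symmetrically by an automorphism of $\D$, and dilate the variable by a fixed
factor. By Cauchy's estimates we obtain
\begin{equation}\label{eq:disc}
 \begin{gathered}
 f\in\OO(2\D,D\cap U),\quad f(-\alpha)=z,\quad f(\alpha)=w,\quad
 |X|\lesssim\alpha\lesssim l_D^*(z,w),\\
 f(0)=m+O(\alpha^2),\qquad f'(0)=X/(2\alpha)+O(\alpha^2),
 \end{gathered}
\end{equation}
with $0<\alpha\le1/2$. The constants depend only on $U$ and the diameter of
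$D$. In particular, $l_D^*\gtrsim|X|$.

In each example $p=0$, the domain is
$\{r>0\}\cap(\D\times\frac12\D^{n-1})$, and $t\to0^+$.

\smallskip\noindent\emph{(i)}
Let $\beta=3+\theta$, $r=|z_2|^2-|z_2|^\beta-\re z_1$, and
$z,w=(t^2-t^\beta-t^4,\mp t)$. Then $r(z)=r(w)=t^4$ and $\psi_3<0$, so
$\Psi_3<0$. If \eqref{eq:exact} held, the discs \eqref{eq:disc} would have
$\alpha\asymp t$. A subsequence would converge to $f_\infty$ with
$f_\infty(0)=0$, $f_\infty'(0)=(0,c)$, $c>0$, and $u:=r\circ f_\infty\ge0$.
From $r(z)+r(w)-2r(f(0))\le2t^4$ we get $u_{xx}(0)\le0$, where $x=\re\zeta$.
Since $c$ is real and $du(0)=0$, this persists after a local change of
variable making $f_\infty=(h(\zeta),\zeta)$. Then
$u(x)+u(-x)\le-2|x|^\beta+O(x^4)<0$ for small real $x\ne0$, a contradiction.

\smallskip\noindent\emph{(ii)}
For $j=0,1$ let
\[
 r_j=2\re(z_2\bar z_3)-\re z_1-j\exp\bigl(-(\im z_2)^{-2}\bigr),
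 \qquad z,w=(-t,\mp t,0).
\]
The disc $(-t,\zeta/2,0)$ gives $l_{D_0}^*(z,w)\lesssim t$. If
$l_{D_1}^*(z,w)=O(t)$ along a sequence, we obtain as above a germ
$(h_1(\zeta),\zeta,h_3(\zeta))$ on which $r_1\ge0$, with
$h_1(0)=h_3(0)=h_3'(0)=0$. On this germ $r_0$ has mean zero over small
circles $|\zeta|=\mathrm{const}$. Hence $r_1$ has negative mean, a
contradiction.

\smallskip\noindent\emph{(iii)}
Let $r=|z_2|^2+|z_3|^2+\re(z_4^2\bar z_4)-\re z_1$ and $z,w=(-t,0,0,\mp t)$.
Then $r(z),r(w)=t\mp t^3$ and $\psi_3=t$, so $\Psi_3=O(t^{9/2})$. Moreover
$\lambda(X)=0$ and $\gamma(X)=4t^3$, so $\Gamma\asymp t^{11/12}$. Thus
$\Gamma$ is of larger order than the other two terms of $\EE_D$.\qed

\section{Common local preliminaries}\label{sec:prelim}

We write $a=r(z)$, $b=r(w)$, $\delta=\delta_D(z)\asymp a$, $H=H_D(z,w)$ and
$\varrho=H+\sqrt\delta$, so that $\Lambda:=\Lambda_D=H^2/\varrho$. The index
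of $T_j,\psi_j,\Psi_j$ is omitted; it is $2$ in the $C^2$ statements and $3$
in the $C^{3,1}$ statements. We have $\Psi=\Phi(a,b,\psi)$, where
\[
 \Phi(a,b,\psi):=2\re\sqrt\psi-\sqrt a-\sqrt b,\qquad a,b\ge0,\ \psi\in\C.
\]
The function $(\re\sqrt\psi)^2=(|\psi|+\re\psi)/2$ is $1$-Lipschitz, so
$\Phi$ is H\"older continuous with exponent $1/2$.

Polarization commutes with products and with holomorphic polynomial
substitutions. If a polynomial of bounded degree is $O(\eta)$ on a ball, then
its polarization is $O(\eta)$ at pairs of points of that ball, by scaling and
equivalence of norms. Inspecting the monomials of $T$ gives
\begin{equation}\label{eq:taylor}
 \begin{aligned}
 a+b-2\re\psi&=L(X)+o(|X|^2),\\
 b-a+2i\im\psi&=2A(X)+o(|X|^2).
 \end{aligned}
\end{equation}
In the $C^{3,1}$ case the errors are $O(|X|^4)$ and $O(|X|^3)$, respectively.
We shall also use the identity
\begin{equation}\label{eq:identity}
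 \Pi\,\Psi=|b-a+2i\im\psi|^2-2\sigma^2(a+b-2\re\psi),
\end{equation}
where $\Pi=(\sigma+2\re\sqrt\psi)\bigl(\sigma^2+4(\im\sqrt\psi)^2\bigr)$.
Indeed, both sides equal $4\sigma^2\re\psi+4(\im\psi)^2-\sigma^4$.

\begin{lemma}\label{lem:scale}
Let $r\in C^2$ and let $z,w$ be close to $p$.

\emph{(a)} $|A(X)|+|b-a|+|r(m)-a|+|\psi-a|\lesssim H\varrho$.

\emph{(b)} $|\Psi|\lesssim\Lambda$. If $a',b'\ge0$ and $\psi'$ differ from
$a,b,\psi$ by at most $\eta|X|^2$, where $\eta\le1$, then
$|\Phi(a',b',\psi')-\Psi|\lesssim\sqrt\eta\,\Lambda$.

\emph{(c)} There is $\varepsilon_0>0$ such that $\Psi\gtrsim\Lambda$ whenever
$|X|\le\varepsilon_0H$.
\end{lemma}

\begin{proof}
Put $N=|X_z|$. From $N\le H(\sqrt N+\sqrt\delta)$ we get $\sqrt N\le\varrho$
and then $N\le2H\varrho$. Moreover,
\begin{equation}\label{eq:AN}
 |A(X)|=|\partial r(\pi(z))|\,N+O\bigl(|X|(\delta+|X|)\bigr).
\end{equation}
Since $|X|\le H\le\varrho$, Taylor's formula gives (a). In particular,
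$\sigma^3\le\Pi\lesssim\varrho^3$.

If $H/\varrho$ is below a small constant, then $a\asymp\varrho^2$ and all the
arguments of $\Phi$ in (b) lie within $a/2$ of $a$. There $\Phi$ has
Lipschitz constant $O(1/\varrho)$, and $\Pi\asymp\varrho^3$. Together with
\eqref{eq:taylor} and \eqref{eq:identity}, this gives (b). Otherwise
$\Lambda\asymp H\asymp\varrho$, and (b) follows from H\"older continuity.

If $|X|\le\varepsilon_0H\le H/2$, then
$H/2\le N/(\sqrt N+\sqrt\delta)\le\sqrt N$, whence $N\ge H\varrho/4$. For
small $\varepsilon_0$, \eqref{eq:AN} and \eqref{eq:taylor} show that the
right side of \eqref{eq:identity} is $\gtrsim H^2\varrho^2$. This proves (c).
\end{proof}

Given $\alpha>0$, set
\[
 V=\frac X{2\alpha},\qquad B(\zeta)=\zeta^2-\alpha^2,\qquad
 \wz=\alpha+|\zeta|.
\]
The \emph{data} of a real polynomial $S=\sum S_{jk}\zeta^j\bar\zeta^k$ are
the triple $(S(-\alpha),S(\alpha),S[\alpha,-\alpha])$. Adding $\re(Bq)$, for
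any polynomial $q$ in $\zeta,\bar\zeta$, does not change them. A real
polynomial in the span of $1,\zeta,\bar\zeta,|\zeta|^2$ is determined by its
data. A dot denotes the complex bilinear product of vectors.

\begin{lemma}\label{lem:model}
Let $a,b,s\ge0$, $\psi\in\C$ and $\alpha>0$ satisfy
$\Phi(a,b,\psi)\le4s\alpha^2$. Put $\sigma=\sqrt a+\sqrt b$ and
$P=\sigma/2+s\alpha^2$. There is $c=(c_1,c_2)\in\C^2$ such that, with
\[
 G(\zeta)=(P-s|\zeta|^2,0)+\re(c\zeta)\in\R^2,
\]
the polynomial $|G+\re(Bk)|^2$ has data $(a,b,\psi)$ for every $\C^2$-valued
polynomial $k$ in $\zeta,\bar\zeta$. Moreover,
\begin{equation}\label{eq:c}
 |c|^2=\frac{a+b-2\re\psi}{2\alpha^2}+4Ps,\qquad
 |b-a+2i\im\psi|\le8\alpha P|c|.
\end{equation}
If $\Phi=4s\alpha^2$, one can take $c_2=0$. If $s=1$ and $\Phi\le\alpha^2$,
then $|c|^2\ge P$.
\end{lemma}

\begin{proof}
By continuity there is $\tau\ge0$ with
$\re\sqrt{\psi+\tau^2\alpha^2}=P+s\alpha^2$; take $\tau=0$ if
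$\Phi=4s\alpha^2$. Put
\[
 \alpha c_1=\tfrac12(\sqrt b-\sqrt a)+i\im\sqrt{\psi+\tau^2\alpha^2},
 \qquad c_2=-i\tau.
\]
Then $G(-\alpha)=(\sqrt a,0)$, $G(\alpha)=(\sqrt b,0)$ and
$G[\alpha,-\alpha]=(\sqrt{\psi+\tau^2\alpha^2},-i\tau\alpha)$, which gives
the data. Written out, they are
\[
 a,b=(P-s\alpha^2\mp\alpha\re c_1)^2,\qquad
 \psi=(P+s\alpha^2+i\alpha\im c_1)^2-\tau^2\alpha^2,
\]
and \eqref{eq:c} follows. If $s=1$ and $\Phi\le\alpha^2$, the Lipschitz
property of $(\re\sqrt\psi)^2$ gives
$\tau^2\alpha^2\ge(\sigma/2+2\alpha^2)^2-(\sigma/2+\alpha^2/2)^2\ge\alpha^2P$.
\end{proof}

To prove an upper estimate near $p$, it suffices to prove it along a
subsequence of every sequence of admissible pairs $(z,w)\to(p,p)$. We argue
in this way and suppress the index. The symbols $O$, $o$ and the word
``bounded'' then refer to the sequence. For $E\in C^2(t\overline\D)$ put
\[
 \|E\|_t:=\max_{0\le j\le2}\ \sup_{|\zeta|\le t}\wz^{j-4}|\nabla^jE(\zeta)|.
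\]

\begin{lemma}\label{lem:correction}
There is an absolute constant $C_0$ with the following property. Let
$r\in C^2$, $(z,w)\to(p,p)$ and $\alpha\to0$. Let $F$ be holomorphic
polynomial maps with bounded degrees and coefficients, $F(-\alpha)=z$,
$F(\alpha)=w$. Suppose that, on a fixed disc $t\overline\D$,
\[
 r\circ F=S+\mu|B|^2+2\re(Bh)+E,
\]
where $S\ge0$, $h=h_0\alpha^2+h_1B$, the numbers $\mu\in\R$ and
$h_0,h_1\in\C$ are bounded, $E(\pm\alpha)=0$, and
$\liminf(\mu-C_0\|E\|_t)>0$. Then $l_D^*(z,w)=O(\alpha)$.
\end{lemma}

\begin{proof}
Let $q$ be the holomorphic affine function with
$q(\pm\alpha)=\pm E_\zeta(\pm\alpha)/(2\alpha)$. With absolute constants,
$|q|\lesssim\|E\|_t\,\alpha\wz$ and $\|Bq\|_t\lesssim\|E\|_t$. The function
$E_1=E-2\re(Bq)$ vanishes at $\pm\alpha$ together with its gradient. Put
$d(\zeta)=\min|\zeta\mp\alpha|$, so that $|B|\asymp d(\zeta)\wz$. Taylor's
formula at the nearer of the points $\pm\alpha$ gives
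\[
 |E_1|\le C_0\|E\|_t|B|^2,
\]
which defines $C_0$.

Let $\tilde\nu$ be the holomorphic affine map with $\tilde\nu(-\alpha)=\nu_z$
and $\tilde\nu(\alpha)=\nu_w$. Its coefficients are bounded, since
$|z-w|=O(\alpha)$. Hence $A_{F(\zeta)}(\tilde\nu(\zeta))=1+O(d(\zeta))$. As
$h+q=O(\wz^2)$, the map $\widetilde F=F-B(h+q)\tilde\nu$ satisfies
\[
 r\circ\widetilde F=S+\mu|B|^2+E_1+O(\wz|B|^2)
\]
for small $|\zeta|$. This is positive off $\pm\alpha$ on a fixed disc $t'\D$.
At $\mp\alpha$ the map takes the values $z,w\in D$. Therefore
$\widetilde F(t'\D)\subset D$ and $l_D^*(z,w)\le2\alpha/t'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}(i)}\label{sec:lower}

In the next lemma $r$ need not be a defining function.

\begin{lemma}\label{lem:lower}
Let $D$ be bounded, $U$ a ball centered at $p$, and let $r\in C^{3,1}(U)$ be
nonnegative on $D\cap U$. Then $\Psi_3\lesssim(l_D^*)^2$ near $p$. The
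constant and the neighborhood depend only on $D$, $U$ and a bound for the
$C^{3,1}$ norm of $r$.
\end{lemma}

\begin{proof}
We may assume that $l_D^*(z,w)$ is small and take $f$ from \eqref{eq:disc}.
Let $u_3$ and $f_3$ be the cubic Taylor polynomials at $0$ of
$u=r\circ f\ge0$ and of $f$. The $C^{3,1}$ norm of $u$ on $\overline\D$ is
uniformly bounded. Hence, for a uniform $M$,
\begin{equation}\label{eq:quartic}
 S:=u_3+M|\zeta|^4\ge0\quad\text{on }\C;
\end{equation}
on $\D$ use $S\ge u$, and outside $\D$ use the bound on the coefficients.
For $|\zeta|\le\alpha$ we have $f-m=O(\alpha)$, so
$T\circ f_3-u_3=O(\alpha^4)$. Polarizing, we see that
\begin{equation}\label{eq:data}
 \text{the data of $S$ are }(a,b,\psi)+O(\alpha^4).
\end{equation}

By Hilbert's theorem, $S=|G|^2$ with
\[
 G=P-s|\zeta|^2+\re(c\zeta+k\zeta^2),\qquad P,s\in\R^3,\quad c,k\in\C^3.
\]
Comparing coefficients gives
\begin{equation}\label{eq:coeff}
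 \begin{aligned}
 S_{11}&=\tfrac12|c|^2-2P\cdot s,&\qquad S_{20}&=\tfrac14c\cdot c+P\cdot k,\\
 S_{21}&=-s\cdot c+\tfrac12k\cdot\bar c,& S_{22}&=|s|^2+\tfrac12|k|^2.
 \end{aligned}
\end{equation}
Since $S_{22}=M$, we have $|s|\le\sqrt M$ and $|k|\le\sqrt{2M}$. For
$G_*=G[\alpha,-\alpha]$ we have $S[\alpha,-\alpha]=G_*\cdot G_*$ and
\[
 \bigl(\re\sqrt{G_*\cdot G_*}\bigr)^2
 \le\tfrac12\bigl(|G_*|^2+\re(G_*\cdot G_*)\bigr)=|\re G_*|^2.
\]
Also $2\re G_*=G(-\alpha)+G(\alpha)+4s\alpha^2$. Consequently
\begin{equation}\label{eq:hilbert}
 \Phi\bigl(S(-\alpha),S(\alpha),S[\alpha,-\alpha]\bigr)\le4\sqrt M\,\alpha^2.
\end{equation}
By \eqref{eq:data} and H\"older continuity, $\Psi_3\lesssim\alpha^2$.
\end{proof}

It remains to estimate $\Gamma$. Keep the notation of the proof, and put
$Y=f''(0)/2$ and $\omega=(|L(V)|+\sigma+\alpha^2)^{1/2}$. The quantities
$V,Y,\omega$ are bounded. By \eqref{eq:disc}, the coefficients
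$S_{11},S_{20},S_{21}$ are, up to $O(\alpha^2)$,
\[
 L(V),\qquad A(Y)+Q(V),\qquad L(Y,V)+J(V).
\]
From $2P=G(-\alpha)+G(\alpha)+O(\alpha^2)$ and \eqref{eq:data} we get
$P=O(\omega^2)$. Now \eqref{eq:coeff} gives first $c=O(\omega)$ and then
\begin{equation}\label{eq:jets}
 A(Y)+Q(V)=O(\omega^2),\qquad L(Y,V)+J(V)=O(\omega).
\end{equation}
Hence $\gamma(V)=-L(Y-A(Y)\nu,V)+O(\omega)$, and so
\begin{equation}\label{eq:gamma}
 |\gamma(V)|\lesssim\lambda(V)+\sqrt\sigma+\alpha.
\end{equation}
Since $\gamma(X)=8\alpha^3\gamma(V)$ and $\lambda(X)=2\alpha\lambda(V)$,
inequality \eqref{eq:gamma} is equivalent to $\Gamma\lesssim\alpha$. Thus
$\EE_D\lesssim\alpha\lesssim l_D^*$.\qed

\section{Proofs of Theorem~\ref{thm:C2} and Corollary~\ref{cor:two-step}}
\label{sec:C2}

Here $r\in C^2$ and all Taylor polynomials are quadratic; $T_x$ denotes the
one at $x$. Since $p$ is non-semipositive, there are bounded vectors
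$v\in\ker A$ with $L(v)=1$.

\subsection*{Part (i)}
Suppose that $l_D^*/\sqrt\Lambda\to\infty$ along a sequence, and put
$\alpha=(l_D^*\sqrt\Lambda)^{1/2}$. Then $\alpha\to0$,
$\sqrt\Lambda=o(\alpha)$ and $\alpha=o(l_D^*)$. We obtain a contradiction by
showing that $l_D^*=O(\alpha)$.

We have $H=o(\alpha\sqrt\varrho)$. Hence $V=o(\sqrt\varrho)$ and, by
Lemma~\ref{lem:scale}(a), $A(V)=o(\varrho^{3/2})$. Define $F$ and $E_0$ by
\[
 F=m+\zeta V+Bv-Q(v)B^2\nu,\qquad r\circ F=r(m)+|B|^2+E_0.
\]
Then $E_0$ is the sum of $2\re(A(V)\zeta)$, of the second-order Taylor terms
having a factor $\zeta V$ or $B^2\nu$ (or a conjugate), and of
$(r-T)\circ F$. Put $W=\sqrt\varrho+\wz$. For $j\le2$, the derivatives of
order $j$ of $\zeta V$, $B$ and $B^2$ are $o(W^{2-j})$, $O(W^{2-j})$ and
$O(W^{4-j})$, respectively. Also
$\nabla^j(r-T)(m+\xi)=o(|\xi|^{2-j})$ as $\xi\to0$, uniformly in $m$. So for
every $\eta>0$ there is $t>0$ such that eventually
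\[
 |\nabla^jE_0|\le\eta W^{4-j},\qquad|\zeta|\le t,\quad j\le2.
\]
After passing to a subsequence, one of two cases occurs.

If $\alpha=o(\sqrt\varrho)$, then $H=o(\varrho)$ and $r(m)\asymp\varrho^2$.
Thus $r(m)+|B|^2\gtrsim W^4$, and $F(t\D)\subset D$ for small $\eta$.

If $\sqrt\varrho=O(\alpha)$, then $W\asymp\wz$, $\sqrt a=O(\alpha^2)$, and
$|b-a|+|r(m)-a|=o(\alpha^4)$. In particular $\sqrt b-\sqrt a=o(\alpha^2)$.
The square
\[
 S=\Bigl(\sqrt a+\frac{\sqrt b-\sqrt a}{2\alpha}(\alpha+\re\zeta)\Bigr)^2
\]
takes the values $a,b$ at $\mp\alpha$ and satisfies $\|S-r(m)\|_t=o(1)$. For
small $\eta$, Lemma~\ref{lem:correction} applies with $\mu=1$, $h=0$ and
$E=E_0+r(m)-S$.

In both cases $l_D^*=O(\alpha)$.

\subsection*{Part (ii)}
Only the upper estimate needs proof. We have
$\sigma\ge-\Psi\ge\varepsilon\Lambda$, $\sigma\gtrsim\sqrt\delta$ and
$H\le\max\{2\Lambda,\sqrt\delta\}$. Hence $\max\{a,b\}\gtrsim|X|^2$. Take
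$\alpha=|X|/2$, so that $|V|=1$. Let $x=m+\zeta_0V$, $\zeta_0=\pm\alpha$, be
one of $z,w$ with $r(x)=\min\{a,b\}$, and put
\[
 \tilde r=T_x-\eta|\cdot-x|^2.
\]
Since $T_x-T=o(|X|^2)$ on the ball of radius $|X|$ about $m$, the numbers
$\tilde r(z),\tilde r(w),\tilde r[w,z]$ differ from $a,b,\psi$ by at most
$(\eta+o(1))|X|^2$. Moreover $\tilde r(x)=r(x)$. For a small fixed $\eta>0$,
the first two numbers are therefore positive, and
$\Phi(\tilde r(z),\tilde r(w),\tilde r[w,z])\le0$ by
Lemma~\ref{lem:scale}(b).

Lemma~\ref{lem:model}, with $s=0$ and $k=0$, gives a nonnegative quadratic
polynomial $S$ with the same data as $\tilde r(m+\zeta V)$. Its coefficients
are bounded by \eqref{eq:taylor} and \eqref{eq:c}. Two real quadratic
polynomials with equal data differ by $2\re(hB)$ with $h$ constant, so
\[
 \tilde r(m+\zeta V)=S+2\re(hB),\qquad h=O(1).
\]
Let $F=m+\zeta V-hB\nu_x$. Since $|B|\le\wz|\zeta-\zeta_0|$,
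\[
 T_x\circ F=S+\bigl(\eta+O(\wz)\bigr)|\zeta-\zeta_0|^2,
 \qquad |F-x|\lesssim|\zeta-\zeta_0|.
\]
Thus $r\circ F\ge\frac\eta2|\zeta-\zeta_0|^2$ on a fixed disc, while
$F(\zeta_0)=x\in D$. This gives $l_D^*\lesssim|X|$.

\subsection*{Part (iii)}
Given $\eta>0$, choose a ball $U$ about $p$ on which
$\tilde r:=T+\eta|\cdot-m|^2\ge r$ for all $m\in U$. Apply
Lemma~\ref{lem:lower} to $\tilde r$ and use Lemma~\ref{lem:scale}(b). Near
$p$ we get $\Psi-C\sqrt\eta\,\Lambda\le C_\eta(l_D^*)^2$, with $C$
independent of $\eta$. Taking $C\sqrt\eta\le\varepsilon/2$ gives the lower
estimate, and part (i) gives the upper one.\qed

\begin{proof}[Proof of Corollary~\ref{cor:two-step}]
Choose bounded $v\in\ker A_w$ with $L_w(v)=1$, and put
$\varphi_w(\zeta)=w+\zeta v-\zeta^2Q_w(v)\nu_w$. Then
$r\circ\varphi_w=b+|\zeta|^2+o(|\zeta|^2)$ uniformly in $w$, so $\varphi_w$
maps a fixed disc into $D$. It suffices to show that $l_D^*(z,\xi)=O(R)$,
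where $\xi=\varphi_w(\zeta)$, along every sequence with $R:=|\zeta|\to0$ and
$H=o(R)$.

Put $\varrho'=R+\sqrt a$, so that $H\varrho=o(R\varrho')$. By
Lemma~\ref{lem:scale}(a),
\[
 \xi-z=\zeta v+o(R),\qquad A_z(\xi-z)=-\zeta^2Q_w(v)+o(R\varrho').
\]
It follows that $|(\xi-z)_z|\lesssim R\varrho'$, whence
$H_D(z,\xi)\asymp R$ and $\Lambda_D(z,\xi)\asymp R^2/\varrho'$. Furthermore,
$r(\xi)=a+R^2+o(R\varrho')$ and
\[
 \psi(z,\xi)=a+A_z(\xi-z)+Q_z(\xi-z)+o(R^2)=a+o(R\varrho').
\]
By \eqref{eq:taylor}, $a+r(\xi)-2\re\psi(z,\xi)=(1+o(1))R^2$. For the pair
$(z,\xi)$, the right side of \eqref{eq:identity} is therefore at most
\[
 R^4-2R^2(a+R^2)+o(R^2\varrho'^2),
\]
and $0<\Pi\lesssim\varrho'^3$. Hence $-\Psi(z,\xi)\gtrsim\Lambda_D(z,\xi)$,
and Theorem~\ref{thm:C2}(ii) gives $l_D^*(z,\xi)=O(R)$.

Now take $|\zeta|=MH$. Since $l_D^*(\varphi_w(\zeta),w)\le MH/t$, we get
$(l_D^*)^{(2)}\lesssim H$. As in \cite{EN}, subharmonicity of
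$\log g_D(z,\varphi_w(\cdot))$ carries the bound on this circle to its
center, so $g_D(z,w)\lesssim H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}(ii) and (iii)}\label{sec:upper}

From now on $r\in C^{3,1}$ and $T$ is cubic. The next lemma reduces the
construction of a disc to two equations and one inequality.

\begin{lemma}\label{lem:match}
There is $C_1$, depending only on $r$, with the following property. Let
$(z,w)\to(p,p)$ and $\alpha\to0$, with $V$ bounded. Let $S\ge0$ be
polynomials of degree at most six, with bounded coefficients and data
$(a,b,\psi)$. Suppose that bounded vectors $Y\in\C^n$ satisfy
\begin{equation}\label{eq:match}
 A(Y)+Q(V)=S_{20}+O(\alpha^2),\quad L(Y,V)+J(V)=S_{21}+O(\alpha^2)
\end{equation}
and
\begin{equation}\label{eq:margin}
 \liminf\bigl(L(Y)-S_{22}-C_1\Theta\bigr)>0,
\end{equation}
where $\Theta=|S_{31}|+|V||S_{30}|+|V|^2|Y|+|V|^4$. Then
$l_D^*(z,w)=O(\alpha)$.
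\end{lemma}

\begin{proof}
In this proof $C$ depends only on $r$. Let $K$ be the holomorphic cubic part
of $T(m+\cdot)$, and put
\[
 F=m+\zeta V+BY+\theta\zeta B\nu,\qquad \theta=S_{30}-2Q(V,Y)-K(V).
\]
With $e_{2i}=B^i$ and $e_{2i+1}=\zeta B^i$, expand
\[
 T\circ F-S=\sum d_{jk}\,e_j\overline{e_k},\qquad d_{kj}=\overline{d_{jk}}.
\]
The $d_{jk}$ are bounded. Up to $O(\alpha^2)$, they are the coefficients of
$\zeta^j\bar\zeta^k$ in $T(m+\zeta V+\zeta^2Y+\theta\zeta^3\nu)-S$. By
\eqref{eq:match} and the choice of $\theta$,
\begin{gather*}
 d_{20},\ d_{21},\ d_{30}=O(\alpha^2),\\
 |d_{31}|+|d_{22}-L(Y)+S_{22}|\le C\Theta+O(\alpha^2).
\end{gather*}
The sum of the terms with $j,k\le1$ has the same data as $T\circ F-S$, namely
$(T(z)-a,T(w)-b,0)$. These are at most $C\alpha^4|V|^4$ in modulus. Hence
$|d_{jk}|\le C\alpha^{4-j-k}|V|^4$ for $j,k\le1$.

Apply Lemma~\ref{lem:correction} with $\mu=d_{22}$ and $h=d_{20}+d_{40}B$.
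The error $E$ consists of the other terms of the expansion and of
$(r-T)\circ F$. It vanishes at $\pm\alpha$, since $r\circ F=S$ there. We have
$\|e_j\overline{e_k}\|_t\le C\alpha^{j+k-4}$ for $j+k\le4$, and
$\|e_j\overline{e_k}\|_t=O(t+\alpha)$ for $j+k\ge5$. For $j\le2$ and
$|\zeta|\le t$,
\begin{align*}
 |\nabla^j(r-T)(m+\xi)|&\le C|\xi|^{4-j},\\
 |\nabla^j(F-m)|&\le\bigl(C|V|+O(t+\alpha)\bigr)\wz^{1-j},
\end{align*}
so $\|(r-T)\circ F\|_t\le C|V|^4+O(t+\alpha)$. Altogether,
$\|E\|_t\le C\Theta+O(t+\alpha)$. For suitable $C_1$ and small fixed $t$,
\eqref{eq:margin} gives $\liminf(\mu-C_0\|E\|_t)>0$.
\end{proof}

Consider a sequence $(z,w)\to(p,p)$ with $X/|X|\to X_0$. We assume that $L_p$
has two positive eigenvalues on $\ker A_p$, or that it has one and
$X_0\notin\NN_p$. Put $\alpha=\EE_D(z,w)$. Then $\alpha\to0$, $|V|\le1/2$,
$\Psi\le\alpha^2$, and \eqref{eq:gamma} holds. We show that
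$l_D^*=O(\alpha)$ along a subsequence.

For any admissible $s\le1$ in Lemma~\ref{lem:model} we have $P\to0$, and
\eqref{eq:taylor} and \eqref{eq:c} give
\begin{equation}\label{eq:cV}
 \begin{aligned}
 |c|^2&=2L(V)+4Ps+O(\alpha^2|V|^4),\\
 |A(V)|&\le2P|c|+O(\alpha^2|V|^3).
 \end{aligned}
\end{equation}
In particular $c$ is bounded. To begin with, take $s=1$, so that
$|c|^2\ge P=\sigma/2+\alpha^2$.

\subsection*{Bending in an orthogonal direction}
Suppose that there are bounded vectors $v$ with
\begin{equation}\label{eq:v}
 v\in\ker A,\qquad L(v)=1,\qquad L(v,V)=o(|c|).
\end{equation}
By \eqref{eq:cV}, $|A(V)|+|L(V)|^{1/2}+\sqrt\sigma+\alpha=O(|c|)$. Thus
\eqref{eq:gamma} gives $|\gamma(V)|\lesssim\lambda_0(V)+|c|$, and there are
bounded $Y_0\in\ker A$ with $L(Y_0,V)+\gamma(V)=O(|c|)$. For a fixed $M>1$
and a constant vector $k\in\C^2$, put
\[
 S=|G+\re(Bk)|^2,\qquad
 Y=Y_0+Mv+\bigl(\tfrac14c\cdot c+Pk_1-Q(V)\bigr)\nu.
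\]
For bounded $k$ we have, as in \eqref{eq:coeff},
\[
 S_{20}=\tfrac14c\cdot c+Pk_1+O(\alpha^2),\qquad
 S_{21}=-c_1+\tfrac12k\cdot\bar c+O(\alpha^2).
\]
So the first equation in \eqref{eq:match} holds, and the second holds if
\[
 \tfrac12k\cdot\bar c-Pk_1L(\nu,V)
 =c_1+L(Y_0,V)+\gamma(V)+\tfrac14(c\cdot c)L(\nu,V)+ML(v,V).
\]
Since $P\le\sqrt P\,|c|=o(|c|)$, the left side is a linear functional of $k$
of norm $(\frac12+o(1))|c|$. The right side is $O(|c|)+M\,o(|c|)$. Hence
there is a solution with $\limsup|k|$ bounded independently of $M$. The lower
limit in \eqref{eq:margin} is then at least $M^2-CM$, with $C$ independent of
$M$. For large $M$, Lemma~\ref{lem:match} gives $l_D^*=O(\alpha)$.

If $L_p$ has two positive eigenvalues on $\ker A_p$, then $L$ is uniformly
positive on a two-dimensional subspace of $\ker A$. That subspace contains
$v$ with $L(v)=1$ and $L(v,V)=0$. This proves part (ii).

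For part (iii), condition \eqref{eq:v} can be met if $V=o(|c|)$. Passing to a
subsequence, we may thus assume that $c=O(|V|)$. Then
\begin{equation}\label{eq:tangential}
 \sigma+\alpha^2=O(|V|^2),\qquad A(V)=o(|V|).
\end{equation}
So $X_0\in\ker A_p$, and therefore $L_p(X_0)\ne0$. Put $V'=V-A(V)\nu$; then
$L(V',V)=(1+o(1))L(V)$. If $L_p(X_0)<0$, take bounded $v_0\in\ker A$ with
$L(v_0)=1$ and set
\[
 v_1=v_0-\frac{L(v_0,V)}{L(V',V)}V'\in\ker A.
\]
This vector is bounded, $L(v_1,V)=0$, and
$L(v_1)=1+|L(v_0,V)|^2/|L(V)|+o(1)$. After normalization it satisfies
\eqref{eq:v}.

\subsection*{Bending along the chord}
It remains to treat $L_p(X_0)>0$ under \eqref{eq:tangential}. Now
$L(V)\asymp|V|^2$, and hence $\Gamma=O(|X|)$. Apply Lemma~\ref{lem:model}
anew, with $s=\Psi_+/(4\alpha^2)\le1/4$. For the new $P,c,G$,
\eqref{eq:cV} and \eqref{eq:tangential} give
\begin{equation}\label{eq:clarge}
 (2-o(1))L(V)\le|c|^2=O(|V|^2).
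\end{equation}
Given $S$, we solve \eqref{eq:match} by $Y=\beta V'+y\nu$, where
\begin{equation}\label{eq:Y}
 y=S_{20}-Q(V),\qquad \beta=\frac{S_{21}-J(V)-yL(\nu,V)}{L(V',V)}.
\end{equation}
After passing to a subsequence there are two regimes.

\smallskip\noindent\emph{I. The regime $V\to0$.}
Here $|X|+\Gamma=o(\alpha)$, so $\Psi>0$, $s\to1/4$, and we take $c_2=0$. For
$S=|G|^2$,
\[
 S_{20}=c_1^2/4,\quad S_{21}=-sc_1,\quad S_{22}=s^2,\quad S_{30}=S_{31}=0.
\]
Thus $y=O(|V|^2)$ and $\beta=-(1+o(1))sc_1/L(V)$. By \eqref{eq:clarge}, $Y$
is bounded, $\Theta\to0$, and
\[
 L(Y)=s^2|c|^2/L(V)+o(1)\ge2s^2-o(1).
\]
The lower limit in \eqref{eq:margin} is at least $1/16$.

\smallskip\noindent\emph{II. The regime $|V|\asymp1$.}
Here $|c|\asymp1$. For a fixed $M>1$ take $S=|G+\re(Bk)|^2$ with
\[
 k(\zeta)=\frac M{|c|^2}\Bigl(\frac{c\cdot c}{|c|^2}\,\zeta-\bar\zeta\Bigr)c.
\]
Since $P,\alpha\to0$, the coefficients of $S-|G|^2$ of degree at most four
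agree, up to $o(1)$, with those of $2\re(c\zeta)\cdot\re(\zeta^2k)$. In this
homogeneous quartic, $\zeta^2\bar\zeta^2$ has coefficient $-M$ and
$\zeta^3\bar\zeta$ has coefficient $0$. Hence $S_{22}=s^2-M+o(1)$, while
$S_{20},S_{21},S_{30},S_{31}$ differ by $o(1)$ from the coefficients of
$|G|^2$. By \eqref{eq:Y}, the upper limits of $|Y|$ and $\Theta$ are bounded
independently of $M$. So \eqref{eq:margin} holds for large $M$.

\smallskip
In both regimes Lemma~\ref{lem:match} applies. This completes the proof of
Theorem~\ref{thm:general}.\qed

\section{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:metric}}
\label{sec:exact}

Suppose that, as $\theta\to0^+$, the points $z,w$ tend to a fixed $x\in D$
near $p$ and $(w-z)/\theta\to Z$. Then \eqref{eq:taylor} and
\eqref{eq:identity} give
\begin{equation}\label{eq:limit}
 \frac{\Psi(z,w)}{\theta^2}\longrightarrow
 \frac{|A_x(Z)|^2-2r(x)L_x(Z)}{4r(x)^{3/2}}.
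\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Nondegeneracy and compactness give $\lambda(X)\gtrsim|X|$ near $p$, so
$\Gamma\lesssim|X|$. If $n=2$, then $\NN_p=\{0\}$. Sufficiency therefore
follows from Theorem~\ref{thm:general}.

In the remaining case $n\ge3$ and $L_p$ has signature $(1,n-2)$ on
$\ker A_p$. Choose a unit vector $X_0\in\NN_p$. In this signature the form is
nonpositive on the orthogonal complement of a nonzero null vector:
\begin{equation}\label{eq:lorentz}
 Y\in\ker A_p,\quad L_p(Y,X_0)=0\quad\Longrightarrow\quad L_p(Y)\le0.
\end{equation}
For $d\to0^+$ put
\[
 m=p+dn_p,\qquad Z=X_0+d^{2/3}\nu_p,\qquad z,w=m\mp\theta Z/2.
\]
Then $r(m)\asymp d$, $A(Z)=d^{2/3}+O(d)$ and $L(Z)=O(d^{2/3})$. By
\eqref{eq:limit}, we can choose $0<\theta\le d^2$ so that
$\Psi\asymp d^{-1/6}\theta^2$.

Assume \eqref{eq:exact}. The discs $f$ of Section~\ref{sec:lower} then have
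$\alpha^2\asymp\Psi$. Hence $|V|\asymp d^{1/12}$ and
$\omega=O(d^{1/4})=o(|V|)$. By \eqref{eq:jets}, $A(Y)\to0$ and
$L(Y,V)=o(|V|)$. A subsequence of the discs thus converges to
$f_\infty=p+\zeta^2Y_\infty+O(\zeta^3)$, where $L_p(Y_\infty)\le0$ by
\eqref{eq:lorentz}. We have
\[
 0\le r\circ f_\infty=h+L_p(Y_\infty)|\zeta|^4+O(|\zeta|^5),
\]
with $h$ a harmonic polynomial of degree at most four and $h(0)=0$. This
forces $h=0$ and then $L_p(Y_\infty)=0$. So $r\circ f_\infty=O(|\zeta|^5)$.

Let $T^0$ be the cubic Taylor polynomial of $r$ at $f(0)$. The functions
$T^0\circ f$ converge with all derivatives to a function which is
$O(|\zeta|^5)$. Also $u-T^0\circ f=O(|f-f(0)|^4)$, where $u=r\circ f$ and
$f'(0)\to0$. Therefore the coefficients of $u_3$ tend to $0$, and
\[
 |u-u_3|\le(o(1)+C|\zeta|)|\zeta|^4\quad\text{on }\overline\D.
\]
It follows that \eqref{eq:quartic} eventually holds for \emph{every} fixed
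$M>0$: use $u\ge0$ on a small fixed disc, and $u_3\to0$ outside it.

The numbers $a,b,\psi$ are $(1+o(1))r(m)$, and $\alpha^2=o(\sqrt d)$. So the
error in \eqref{eq:data} changes $\Phi$ by $O(\alpha^4/\sqrt d)=o(\alpha^2)$.
Now \eqref{eq:hilbert} gives $\limsup\Psi/\alpha^2\le4\sqrt M$ for every
$M>0$. This contradicts $\alpha^2\asymp\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
Let $X\ne0$, and let $e(z;X)$ be the square root of the right side in the
corollary. If $f\in\OO(\D,D)$ and $f(0)=z$, apply \eqref{eq:exact} to
$z,f(\theta)$ and let $\theta\to0^+$. By \eqref{eq:limit},
$e(z;f'(0))\lesssim1$. This is the lower estimate.

For the upper estimate, take $\eta>0$ so small that $z'=z-\eta n_p\in D$, and
put $e'=e(z';X)$. By \eqref{eq:exact} and \eqref{eq:limit}, for small
$\theta>0$ there are $f_\theta\in\OO(\D,D)$ with $f_\theta(0)=z'$ and
$f_\theta(Ce'\theta)=z'+\theta X$, where $C$ is uniform. A normal limit
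$f:\D\to\overline D$ satisfies $f(0)=z'$ and $f'(0)=X/(Ce')$. By Cauchy's
estimates, $f$ maps a fixed disc $t\D$ into a small neighborhood of $p$ in
which $r$ strictly increases in the direction $n_p$. Hence $f+\eta n_p$ maps
$t\D$ into $D$, and $\kappa_D(z;X)\le Ce'/t$. Let $\eta\to0$.
\end{proof}

\begin{thebibliography}{DNT}

\bibitem[Cal]{Cal} E. Calabi, \emph{Isometric imbedding of complex
manifolds}, Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem[DNT]{DNT} N. Q. Dieu, N. Nikolov and P. J. Thomas, \emph{Estimates
for invariant metrics near non-semipositive boundary points}, J. Geom. Anal.
\textbf{23} (2013), 598--610.

\bibitem[EN]{EN} A. Edigarian and N. Nikolov, \emph{Lempert and pluricomplex
Green functions near non-semipositive boundary points}, arXiv:2611.15261.

\bibitem[FP]{FP} C. Fefferman and D. H. Phong, \emph{On positivity of
pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75}
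(1978), 4673--4674.

\bibitem[Fu]{Fu} S. Fu, \emph{The Kobayashi metric in the normal direction
and the mapping problem}, Complex Var. Elliptic Equ. \textbf{54} (2009),
303--316.

\bibitem[Hil]{Hil} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen
als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem[JP]{JP} M. Jarnicki and P. Pflug, \emph{Invariant Distances and
Metrics in Complex Analysis}, 2nd extended ed., de Gruyter, Berlin, 2013.

\bibitem[Kr]{Kr} S. G. Krantz, \emph{The boundary behavior of the Kobayashi
metric}, Rocky Mountain J. Math. \textbf{22} (1992), 227--233.

\bibitem[NT1]{NT1} N. Nikolov and P. J. Thomas, \emph{Quasi triangle
inequality for the Lempert function}, arXiv:2503.19754.

\bibitem[NT2]{NT2} N. Nikolov and P. J. Thomas, \emph{Optimal bounds for the
Kobayashi distance near $\mathcal C^2$-smooth boundary points},
arXiv:2506.06507.

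\bibitem[NT3]{NT3} N. Nikolov and P. J. Thomas, \emph{Invariant metrics of
model domains near pseudoconcave points}, arXiv:2605.01972.

\end{thebibliography}

\end{document}
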